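\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tc}{T_{\mathrm{cov}}}

\title{The cover time of a walk that prefers unvisited vertices\\ on a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the random walk that moves to an unvisited neighbour whenever it has one. We show that, for every $3\le d\le n-1$, its cover time on a random $d$-regular graph is $n+\frac{n\log n}{d-2}+O(n/d^{1/3})$ with high probability. The cover time is therefore linear exactly when $d=\Omega(\log n)$. If unvisited neighbours are only favoured by a factor $a\ge1$, then for fixed $d$ the cover time is $\left(\frac1a+\frac1{d-2}\right)n\log n+O(n)$.
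\end{abstract}

\section{Introduction}
A walker who wants to see every vertex of a graph has an obvious way to try to beat the simple random walk: step to a neighbour not yet seen, if there is one. Two other local modifications are by now well understood on random regular graphs, namely (i) forbidding backtracking, see Cooper and Frieze \cite{CFNet}, and (ii) preferring unused edges, see \cite{BCF,CFJ,Jo,OS}. For the rule that prefers unvisited vertices, the cover time has remained undetermined. We find it here for all degrees, by adapting the exchange argument that Cooper, Frieze and Johansson \cite{CFJ} devised for rule (ii) on cubic graphs.

\subsection{Unvisited Vertex Process}
In the {\em unvisited vertex process}, the walk moves to a uniformly random unvisited neighbour of its current position. If every neighbour has been visited, it moves to a uniformly random neighbour.

This rule is raised by Berenbrink, Cooper and Friedetzky \cite{BCF} and by Orenshtein and Shinkar \cite{OS}, but both papers analyse the corresponding rule for edges. Avin and Krishnamachari \cite{AK} ran simulations of a related walk, which moves to the least visited of a few sampled neighbours. Berenbrink, Cooper, Els\"asser, Radzik and Sauerwald \cite{BCERS} studied a simple random walk that may mark a neighbour without moving to it. For the edge rule the answer depends on the parity of the degree.

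\begin{theorem}[\cite{BCF,CFNet,CFJ,Jo}]\label{thm:edge}
Fix $d\ge3$. With high probability (w.h.p.), the walk that prefers unused edges covers the vertices of a random $d$-regular graph in expected time $(1+o(1))\frac{dn}{2}$ if $d$ is even, and $(1+o(1))\frac{n\log n}{d-2}$ if $d$ is odd.
\end{theorem}

It is natural to ask whether the vertex rule, which aims directly at what is to be covered, also achieves linear time, and if not, what its cover time is. We know of no earlier answer for any fixed $d\ge3$. One difficulty is that the edge rule learns where an edge leads only by crossing it. The vertex rule inspects all edges at the current position, so its trajectory depends on edges it never uses.

\subsection{Our results}
We treat a family of walks indexed by $a\in[1,\infty]$. At each step, give weight $a$ to each unvisited neighbour and weight $1$ to each visited neighbour, and move to a neighbour with probability proportional to its weight. Thus $a=1$ is the simple random walk, and $a=\infty$ denotes the unvisited vertex process.

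Let $G$ be uniformly distributed over the simple $d$-regular graphs on $V=[n]$, where $dn$ is even. Write $C_V(s)$ for the number of steps needed to visit $s$ vertices. We write $\Pr_G$ and $\E_G$ when the graph is fixed, and $\Pr$ and $\E$ when both the graph and the walk are random. The cover time $\Tc(G)$ is the maximum of $\E_G\,C_V(n)$ over starting vertices. All implied constants are absolute. Define $\kappa$ by
\[
\frac1\kappa=\frac1a+\frac1{d-2},
\]
and note that $\frac12\le\kappa\le d-2$.

\begin{theorem}\label{thm:main}
Let $3\le d\le n-1$ and $1\le a\le\infty$, where $d$ and $a$ may depend on $n$. W.h.p.\ $G$ is connected and, for every starting vertex and every $1\le s\le n$,
\begin{equation}\label{eq:main}
\E_G\left|\,C_V(s)-s-\frac n\kappa\log\left(\frac{n}{n-s+1}\right)\right|
=O\left(\frac{n\log d}{\kappa}+\frac{n}{\kappa^{1/3}}\right).
\end{equation}
\end{theorem}

Since the absolute value is inside the expectation, \eqref{eq:main} controls the fluctuations of $C_V(s)$ as well as its mean. Taking $s=n$ gives the following.

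\begin{corollary}\label{cor:main}
The following hold w.h.p.
\begin{enumerate}[(i)]
\item For every $3\le d\le n-1$, the unvisited vertex process has
\[
\Tc(G)=n+\frac{n\log n}{d-2}+O\left(\frac n{d^{1/3}}\right).
\]
In particular $\Tc(G)=O(n)$ if and only if $d=\Omega(\log n)$, and $\Tc(G)\sim n$ if and only if $d/\log n\to\infty$.
\item For fixed $d\ge3$ and any $1\le a\le\infty$,
\[
\Tc(G)=\left(\frac1a+\frac1{d-2}\right)n\log n+O(n).
\]
\end{enumerate}
\end{corollary}

Let us compare this with other walks when $d$ is fixed. At $a=1$ we recover the constant $\frac{d-1}{d-2}$ found by Cooper and Frieze \cite{CFreg} for the simple random walk. In that case Hartung and Klippel \cite{HK} have recently proved a Gumbel limit law on the scale $n$; we do not obtain a limit law for $a>1$. Letting $a\to\infty$ gains a factor $d-1$ and no more. The non-backtracking walk needs time $\sim n\log n$ \cite{CFNet}, so the unvisited vertex process ties with it for $d=3$ and beats it for $d\ge4$. Finally, by Theorem \ref{thm:edge}, preferring vertices is asymptotically as good as preferring edges when $d$ is odd, and is worse by a factor of order $\log n$ when $d$ is even.

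\section{Outline proof of Theorem \ref{thm:main}}\label{sec:outline}
The plan comes from \cite{CFJ}. There, time is counted in discoveries. A transposition of the walk that preserves its probability shows that the once-visited vertices are placed at random, and hence far apart. The time to the next discovery is then a hitting time that can be computed on a tree.

For our walk the transposition of \cite{CFJ} is not available, since moving a visited vertex changes what its neighbours saw. We move the {\em unvisited} vertices instead. The walk has seen only that they are unvisited, so they can exchange edges without affecting the probability of the trajectory. A related observation for the simple random walk underlies the work of Cooper and Frieze \cite{CFvac} on vacant sets.

For $0\le k\le n-1$, {\em stage $k$} begins when the number of unvisited vertices first equals $k$. We use the following notation.
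\begin{itemize}
\item $U_k$ is the set of unvisited vertices during stage $k$, and $U_n=V$.
\item $x_k$ is the vertex at which stage $k$ begins. So $x_{n-1}$ is the starting vertex, and $U_k\setminus U_l=\{x_l,\dots,x_{k-1}\}$ for $l<k$.
\item $Y_k$ is the number of steps in stage $k\ge1$, not counting the last one, which discovers $x_{k-1}$.
\end{itemize}
Then
\begin{equation}\label{eq:sumY}
C_V(s)=s-1+\sum_{k=n-s+1}^{n-1}Y_k.
\end{equation}
Within a stage the walk is a Markov chain. Suppose that $G$ is connected, that the unvisited set is $U\neq\emptyset$, and that the walk is at $w\notin U$. Let $g_U(w)$ be the expected number of steps made before the step that enters $U$, and put $g_U=0$ on $U$. Given $G$ and the history up to the start of stage $k$, the mean of $Y_k$ is $g_{U_k}(x_k)$. We will estimate
\[
S(l,k)=\sum_{i=l}^{k-1}g_{U_i}(x_i).
\]

Here is why $\kappa$ appears. In the infinite $d$-regular tree, give conductance $a$ to the edges at the root and $1$ to all other edges. The resistance from the root to infinity is $\frac1{ad}+\frac1{d(d-2)}=\frac1{d\kappa}$. If the $k$ vertices of $U_k$ are far apart, their conductances should add, and stage $k$ should last about $n/(\kappa k)$ steps. Summing over $k$ gives $\kappa^{-1}n\log n$.

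To make ``far apart'' precise, let $K$ be a large absolute constant. For $1\le u\le n$ put
\[
m(u)=\min\{u,n/u\},\qquad r(u)=\left\lfloor\tfrac1{100}\log_d m(u)\right\rfloor,
\]
and call $u$ {\em central} if $m(u)\ge d^K$. The next definition is modelled on the root sets of \cite{CFJ}.

\begin{definition}\label{def:root}
Let $U\subseteq V$, where $u=|U|$ is central, and let $r=r(u)$. A vertex $x\in U$ is {\em solitary} if no other vertex of $U$ lies within distance $2r$ of $x$, and the vertices within distance $r$ of $x$ induce a tree. We call $U$ a {\em root set} if at most $u\,m(u)^{-1/20}$ of its vertices are not solitary.
\end{definition}

Let $P$ be the transition matrix of the simple random walk on $G$. Let $\lambda$ be the largest absolute value of an eigenvalue of $P$ on the space orthogonal to the constants. For a suitable absolute constant $C_0$, w.h.p.
\begin{equation}\label{eq:lambda}
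\lambda\le\min\left\{0.95,\ C_0/\sqrt d\right\}.
\end{equation}
This implies that $G$ is connected. The first two lemmas hold for every trajectory on every $d$-regular graph satisfying \eqref{eq:lambda}. The first is a rough bound, which we use in the early and final stages.

\begin{lemma}\label{lem:rough}
If \eqref{eq:lambda} holds and $1\le l<k\le\min\{2l,n\}$, then
\[
S(l,k)=O\left(\frac n\kappa+\min\left\{l,\frac n{\sqrt\kappa}\right\}\right).
\]
\end{lemma}

The second gives the main term.

\begin{lemma}\label{lem:sharp}
There is an absolute constant $c>0$ with the following property. If \eqref{eq:lambda} holds, $l<k\le 2l$, and $U_l,\dots,U_k$ are all root sets, then
\[
S(l,k)=\frac n\kappa\left(\log\frac kl+O\big(m(l)^{-c/2}\big)\right).
\]
\end{lemma}

The exchange argument supplies the hypothesis of Lemma \ref{lem:sharp}.

\begin{lemma}\label{lem:root}
Fix a starting vertex, and let $n$ be large. With probability at least $1-n^{-4}$ over the graph and the walk, $U_u$ is a root set for every central $u$ such that stage $u$ is reached.
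\end{lemma}

Section \ref{sec:cover} proves Lemmas \ref{lem:rough} and \ref{lem:sharp} and deduces Theorem \ref{thm:main}. Lemma \ref{lem:root} is proved in Section \ref{sec:conc}, using Sections \ref{sec:exchange} and \ref{sec:rec}.

\section{Structural properties of random regular graphs}
Two standard facts about $G$ are needed.

\begin{lemma}\label{lem:structure}
\begin{enumerate}[(i)]
\item For a suitable absolute constant $C_0$ and all $3\le d\le n-1$, the bound \eqref{eq:lambda} holds w.h.p.
\item If $d\le n/10$ and $H$ is a graph on a subset of $V$ with $e(H)\le n/10$ edges, then $\Pr(H\subseteq G)\le(2d/n)^{e(H)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) W.h.p.\ $d\lambda=O(\sqrt d)$. This is due to Cook, Goldstein and Johnson \cite{CGJ} for $d\le n^{2/3}$, and to Tikhomirov and Youssef \cite{TY} for $n^{2/3}\le d\le n/2$. For $d>n/2$ it follows by taking complements. This leaves the bound $0.95$ to be checked for boundedly many $d$. For fixed $d$, Friedman \cite{Fr} shows that w.h.p.\ $d\lambda\le2\sqrt{d-1}+o(1)$, and $2\sqrt{d-1}/d\le2\sqrt2/3<0.95$.

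(ii) We use a switching, as in McKay \cite{McK}. Let $xy$ be an edge of $H$, let $H'=H-xy$, and suppose $H\subseteq G$. Choose an ordered edge $(p,q)$ of $G$, not in $H'$, with $p$ outside the closed neighbourhood of $x$ and $q$ outside that of $y$. There are at least $dn-2e(H)-2d(d+1)\ge dn/2$ choices. Replacing $xy,pq$ by $xp,yq$ gives a simple $d$-regular graph containing $H'$, and each such graph arises at most $d^2$ times. So $\Pr(H\subseteq G)\le(2d/n)\Pr(H'\subseteq G)$, and we finish by induction.
\end{proof}

We can now fix the constant $c$. By \eqref{eq:lambda}, $\lambda\le d^{-c_0}$ for an absolute $c_0>0$. Let $u$ be central, $m=m(u)$ and $r=r(u)$. For $K\ge200$ we have
\[
m^{1/200}\le d^r\le m^{1/100},\qquad r\ge K/200.
\]
Also $d-1\ge d^{0.6}$ and $u/n\le1/m$. Hence there is an absolute constant $c\in(0,1)$ such that, for all large enough $K$,
\begin{equation}\label{eq:small}
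\max\left\{m^{-1/20},\ \frac{ud^r}{n},\ (d-1)^{(1-r)/2},\ \lambda^r\sqrt d,\ \frac{rd}{m}\right\}\le m^{-c}.
\end{equation}
Since $m\ge3^K$, increasing $K$ makes $m$ as large as we wish. We use this freely below.

\section{Random walks and hitting times}\label{sec:hit}
In this section $G$ is a fixed $d$-regular graph satisfying \eqref{eq:lambda}, and $U$ is a nonempty proper subset of $V$ with $|U|=u$. We may assume that $a<\infty$. Indeed, as $a\to\infty$ the transition probabilities converge to those for $a=\infty$, and so do $g_U$ and $\kappa$, while none of our constants depends on $a$.

Let $b(w)$ be the number of neighbours of $w$ in $U$, and write $g=g_U$. Conditioning on the first step gives
\begin{equation}\label{eq:first}
\big(d+(a-1)b(w)\big)\,g(w)=d-b(w)+\sum_{w'\sim w}g(w'),\qquad w\notin U.
\end{equation}

\begin{lemma}\label{lem:mono}
\begin{enumerate}[(i)]
\item For all $t\ge0$ and $x\in V$ we have $g_U(x)\le t+P^tg_U(x)$, with equality if $\dist(x,U)>t$.
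\item If $U\subseteq U'$ then $g_{U'}\le g_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $a\ge1$, equation \eqref{eq:first} gives $g\le1+Pg$ outside $U$, with equality where $b=0$. The inequality is trivial on $U$. Now iterate.

(ii) Let $b'\ge b$ count neighbours in $U'$. On $V\setminus U'$, the function $g_{U'}$ is the limit of the iterates, started from $0$, of the monotone map
\[
Tf(w)=\frac{d-b'(w)+\sum_{w'\sim w,\ w'\notin U'}f(w')}{d+(a-1)b'(w)}.
\]
By \eqref{eq:first} we have $g_U\ge Tg_U$ there. Since $g_U\ge0$, it dominates every iterate.
\end{proof}

The remaining estimates use the Dirichlet form, as in the extremal characterisation of hitting times in \cite[Chapter 3]{AF}. Give an edge conductance $a$ if it meets $U$, and conductance $1$ otherwise. Denote this by $\sigma_{ww'}$ and set
\[
\cE(f_1,f_2)=\sum_{ww'\in E(G)}\sigma_{ww'}\big(f_1(w)-f_1(w')\big)\big(f_2(w)-f_2(w')\big),\qquad \cE(f)=\cE(f,f).
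\]
Let $\bar g=\bar g_U=\frac1n\sum_{w\in V}g(w)$, and let $\|\cdot\|$ be the Euclidean norm on $\mathbb R^V$. By \eqref{eq:first}, every $f$ that vanishes on $U$ satisfies
\begin{equation}\label{eq:weak}
\cE(g,f)=\sum_w(d-b(w))f(w).\qquad\text{In particular,}\quad\cE(g)\le dn\bar g.
\end{equation}

\begin{lemma}\label{lem:anyset}
We have $\bar g=O\big(n/(\kappa u)\big)$ and $\|g-\bar g\|=O\big(n/\sqrt{\kappa u}\big)$. For all $X\subseteq V$ and $t\ge0$,
\begin{equation}\label{eq:average}
\sum_{x\in X}P^tg(x)=|X|\,\bar g+O\left(\lambda^tn\sqrt{\frac{|X|}{\kappa u}}\right).
\end{equation}
Moreover $\max g=O\big(\log n+n/(\kappa u)\big)$.
\end{lemma}

\begin{proof}
All conductances are at least $1$, so $\cE(g)\ge d(1-\lambda)\|g-\bar g\|^2$. With \eqref{eq:lambda} and \eqref{eq:weak} this gives
\begin{equation}\label{eq:var}
\|g-\bar g\|^2\le20\,n\bar g.
\end{equation}
We estimate $\sum_w b(w)g(w)$ in two ways. Since $b=dP\mathbf 1_U$,
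\[
\sum_wb(w)g(w)\ge du\bar g-d\lambda\sqrt u\,\|g-\bar g\|\ge du\bar g-d\lambda\sqrt{20\,un\bar g}.
\]
On the other hand $\sum_wb(w)=du$ and $a\sum_wb(w)g(w)^2\le\cE(g)\le dn\bar g$. By Cauchy--Schwarz,
\[
\sum_wb(w)g(w)\le d\sqrt{un\bar g/a}.
\]
Hence $\bar g\le\frac nu\big(a^{-1/2}+\sqrt{20}\,\lambda\big)^2$, which is $O(n/(\kappa u))$ because $\lambda^2\le C_0^2/d$.

The bound on $\|g-\bar g\|$ now follows from \eqref{eq:var}. The error in \eqref{eq:average} is $\langle\mathbf 1_X,P^t(g-\bar g)\rangle$, whose absolute value is at most $\sqrt{|X|}\,\lambda^t\|g-\bar g\|$. For the last claim, use Lemma \ref{lem:mono}(i) and \eqref{eq:average} with $|X|=1$ and $t=\lceil40\log n\rceil$, so that $\lambda^t\le n^{-2}$.
\end{proof}

For root sets we can find $\bar g$ accurately.

\begin{lemma}\label{lem:rootmean}
If $U$ is a root set, then $\displaystyle\bar g_U=\frac n{\kappa u}\left(1+O\big(m(u)^{-c}\big)\right)$.
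\end{lemma}

\begin{proof}
Write $r=r(u)$ and $\delta=m(u)^{-c}$. Let $\gamma_0=ad$, let $\gamma_i=d(d-1)^i$ for $i\ge1$, and put $\rho=\sum_{i=0}^{r-1}1/\gamma_i$. By \eqref{eq:small},
\begin{equation}\label{eq:rho}
\rho=\frac1d\left(\frac1a+\frac{1-(d-1)^{1-r}}{d-2}\right)=\frac{1+O(\delta)}{d\kappa}.
\end{equation}

{\bf Lower bound.} Define
\[
f(w)=\frac1\rho\sum_{0\le i<\min\{r,\,\dist(w,U)\}}\frac1{\gamma_i}.
\]
The edges that join distance $i$ from $U$ to distance $i+1$ have total conductance at most $u\gamma_i$. Therefore $\cE(f)\le u/\rho$. All but at most $ud^r\le\delta n$ vertices are at distance at least $r$ from $U$, and these have $f=1$ and $b=0$. So \eqref{eq:weak} and Cauchy--Schwarz give
\[
\big((1-\delta)dn\big)^2\le\cE(g,f)^2\le\cE(g)\,\cE(f)\le dn\bar g\cdot\frac u\rho.
\]
By \eqref{eq:rho}, $\bar g\ge(1-O(\delta))\,n/(\kappa u)$. In particular $\bar g\ge n/(2\kappa u)$.

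{\bf Upper bound.} Let $x$ be solitary, and let $\mu_i(x)$ be the mean of $g$ over the vertices at distance $i$ from $x$. Thus $\mu_0(x)=0$. The ball of radius $r$ about $x$ is a tree. For $i<r$, its edges from level $i$ to level $i+1$ have equal conductances, with total $\gamma_i$. The mean increment of $g$ along them is $\mu_{i+1}(x)-\mu_i(x)$. By two applications of Cauchy--Schwarz, the ball contributes to $\cE(g)$ at least
\[
\sum_{i=0}^{r-1}\gamma_i\big(\mu_{i+1}(x)-\mu_i(x)\big)^2\ge\frac{\mu_r(x)^2}{\rho}.
\]
There are $u'\ge(1-\delta)u$ solitary vertices, and their balls are disjoint. Let $\mu$ be the mean of $\mu_r(x)$ over these vertices. Then
\begin{equation}\label{eq:energy}
dn\bar g\ge\cE(g)\ge u'\mu^2/\rho.
\end{equation}
Now $\mu$ is the mean of $g$ over a set of $u'd(d-1)^{r-1}$ vertices. By Lemma \ref{lem:anyset}, \eqref{eq:small} and the lower bound just proved,
\[
|\mu-\bar g|\le\frac{\|g-\bar g\|}{\sqrt{u'd(d-1)^{r-1}}}
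=O\left(\frac n{\kappa u}\sqrt{\frac{\kappa}{d(d-1)^{r-1}}}\right)=O(\delta\bar g).
\]
Substituting in \eqref{eq:energy} and using \eqref{eq:rho} gives $\bar g\le(1+O(\delta))\,n/(\kappa u)$.
\end{proof}

\section{Random distribution of unvisited vertices}\label{sec:exchange}
Fix the starting vertex $w_0$. The first lemma of this section plays the part of the equivalence of walks in \cite[Section 5]{CFJ}. It shows that, given the trajectory and the graph induced on the visited vertices, all ways of attaching the unvisited vertices are equally likely. For a sequence $W$ of vertices, $\Pr_G(W)$ denotes the probability that the walk on $G$ begins with $W$.

\begin{lemma}\label{lem:equi}
Let $W=(w_0,\dots,w_t)$ and $U=V\setminus\{w_0,\dots,w_t\}$. Let $G,G'$ be $d$-regular graphs on $V$ with $G-U=G'-U$. Then $\Pr_G(W)=\Pr_{G'}(W)$. If $z,x\in U$, $w_tz\in E(G)$ and $w_tx\in E(G')$, then also
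\[
{\Pr}_G(W,z)={\Pr}_{G'}(W,x).
\]
\end{lemma}

\begin{proof}
The probability of a step along a given edge at $w_i$ depends on two things only. One is the number of neighbours of $w_i$ in $\{w_0,\dots,w_i\}$, and the other is whether the step ends in that set. Both agree for corresponding steps in $G$ and $G'$.
\end{proof}

We use this to show that prescribed vertices cannot stay hidden for long. Fix a graph $H$ with $V(H)\subseteq V$ and a set $Z\subseteq V(H)$. Let
\[
\cA_k=\{H\subseteq G,\ \text{stage $k$ is reached, and } Z\subseteq U_k\}.
\]
These events increase with $k$. Call a vertex {\em distant} if it is not in $V(H)$ and its distance from $Z$ in $G$ is at least $3$. Any event that mentions $x_{k-1}$ includes the requirement that stage $k-1$ is reached.

\begin{lemma}\label{lem:transpose}
For $x\in Z$ and $1\le k\le n-1$,
\[
\big(d-d_H(x)\big)\Pr(\cA_k,\ x_{k-1}\text{ is distant})\le dk\,\Pr(\cA_k,\ x_{k-1}=x).
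\]
\end{lemma}

\begin{proof}
An outcome of the event on the left consists of a graph $G\supseteq H$ and a trajectory $(W,z)$, stopped when it discovers the distant vertex $z=x_{k-1}$. Here $W=(w_0,\dots,w_t)$ omits exactly the $k$ vertices of $U_k$, and $x,z\in U_k$.

Choose an edge $xy$ of $G$ that is not in $H$. This can be done in $d-d_H(x)$ ways. Define the {\em transposition}
\[
G'=G-w_tz-xy+w_tx+zy.
\]
Since $\dist(x,z)\ge3$, the vertices $w_t,z,x,y$ are distinct, and neither $w_tx$ nor $zy$ is an edge of $G$. So $G'$ is simple and $d$-regular. It contains $H$, because $z\notin V(H)$ and $xy\notin E(H)$. Each of the four edges involved meets $U_k$, so $G'-U_k=G-U_k$.

By Lemma \ref{lem:equi} and the uniform choice of the graph, the outcome $(G',(W,x))$ has the same probability as $(G,(W,z))$. It belongs to the event on the right.

To undo the transposition it is enough to know $(z,y)$. This is an ordered edge of $G'$ whose first vertex lies in $U_k$. So each outcome on the right is produced at most $dk$ times.
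\end{proof}

\section{A recurrence for survival probabilities}\label{sec:rec}
We keep the notation of the previous section. At most
\[
D=|V(H)|+d^2|Z|
\]
vertices fail to be distant.

\begin{lemma}\label{lem:survive}
Let $1\le u\le n/2$. Suppose that
\[
0<\theta\le\frac1d\sum_{x\in Z}\big(d-d_H(x)\big)\qquad\text{and}\qquad\theta D\le\frac u{100}.
\]
Then
\[
\Pr(\cA_u)\le2\left(\frac{2u}n\right)^{0.95\,\theta}\Pr(H\subseteq G).
\]
\end{lemma}

\begin{proof}
Put $p_k=\Pr(\cA_k)$ and $e_k=\Pr(\cA_{k-1},\ x_{k-1}\text{ is not distant})$. A distant vertex is not in $Z$, so
\[
\Pr(\cA_k,\ x_{k-1}\text{ is distant})=p_{k-1}-e_k.
\]
The events $\cA_k\cap\{x_{k-1}=x\}$, for $x\in Z$, are disjoint subsets of $\cA_k\setminus\cA_{k-1}$. Summing Lemma \ref{lem:transpose} over $x\in Z$ therefore yields
\begin{equation}\label{eq:rec}
p_k-p_{k-1}\ge\frac\theta k\,(p_{k-1}-e_k),\qquad u<k\le n-1.
\end{equation}

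The vertices $x_u,\dots,x_{k-1}$ are distinct, so at most $D$ of them are not distant. As the events $\cA_i$ increase with $i$, it follows that $\sum_{i=u+1}^ke_i\le Dp_k$. Hence the quantities
\[
B_k=p_k+\frac\theta u\sum_{i=u+1}^ke_i,\qquad u\le k\le n-1,
\]
satisfy $p_k\le B_k\le1.01\,p_k$. By \eqref{eq:rec} we have $B_k-B_{k-1}\ge\theta p_{k-1}/k$. Since $\theta/k\le1/100$, this gives
\[
B_k\ge\left(1+\frac{\theta}{1.01k}\right)B_{k-1}\ge e^{0.95\,\theta/k}B_{k-1}\ge\left(\frac{k+1}k\right)^{0.95\,\theta}B_{k-1}.
\]
Multiplying over $u<k\le n-1$, we obtain
\[
p_u=B_u\le\left(\frac{u+1}n\right)^{0.95\,\theta}B_{n-1}.
\]
Finally, $B_{n-1}\le1.01\Pr(H\subseteq G)$.
\end{proof}

If $H$ is a path and $Z$ consists of its two ends, we may take $\theta=2(d-1)/d\ge4/3$. The exponent $0.95\,\theta$ then exceeds $1$. So pairs of nearby unvisited vertices disappear faster than unvisited vertices do, whatever the value of $a$.

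\section{Calculating the cover time}\label{sec:cover}

\subsection{Early and final stages: Proof of Lemma \ref{lem:rough}}
Let $X=U_k\setminus U_l=\{x_l,\dots,x_{k-1}\}$, so that $|X|\le l$. We have $U_l\subseteq U_i$ for $i\ge l$. By Lemmas \ref{lem:mono} and \ref{lem:anyset}, for any $t\ge0$,
\[
S(l,k)\le\sum_{x\in X}g_{U_l}(x)\le\sum_{x\in X}\big(t+P^tg_{U_l}(x)\big)\le tl+O\left(\frac n\kappa+\frac{\lambda^tn}{\sqrt\kappa}\right).
\]
Taking $t=0$ gives $O(n/\kappa+n/\sqrt\kappa)$. Taking $t=1$ gives $l+O(n/\kappa)$, since $\lambda\le C_0/\sqrt\kappa$. \qed

\subsection{Middle stages: Proof of Lemma \ref{lem:sharp}}
Put $\delta=m(l)^{-c}$ and $\eta=\sqrt\delta$, and note that $\eta l\ge1$. For $l\le i\le k$ we have $m(i)^{-c}\le2\delta$. Divide $[l,k]$ into $O(1/\eta)$ intervals $[l',k']$ with integer endpoints and length at most $\eta l$. It is enough to show that each of them satisfies
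\begin{equation}\label{eq:subblock}
S(l',k')=\frac n\kappa\left(\log\frac{k'}{l'}+O(\delta)\right),
\end{equation}
since the errors then sum to $O(\eta n/\kappa)$.

Let $X=U_{k'}\setminus U_{l'}$ and $r=r(k')$. As $\kappa\le d$, the bounds \eqref{eq:small} give
\[
\frac{\lambda^rn}{\sqrt\kappa}\le\lambda^r\sqrt d\;\frac n\kappa=O\left(\frac{\delta n}\kappa\right),
\qquad
r|X|\le\frac{rn}{m(k')}=O\left(\frac{\delta n}\kappa\right).
\]
For the upper bound, apply Lemma \ref{lem:mono}, then \eqref{eq:average}, and then Lemma \ref{lem:rootmean}:
\[
S(l',k')\le\sum_{x\in X}\big(r+P^rg_{U_{l'}}(x)\big)
=|X|\,\bar g_{U_{l'}}+O\left(\frac{\delta n}\kappa\right)
=\frac n\kappa\left(\frac{|X|}{l'}+O(\delta)\right).
\]

For the lower bound, let $X'$ consist of the vertices of $X$ that are solitary in $U_{k'}$. Then $|X\setminus X'|\le2\delta k'$. If $x_i\in X'$ then $U_i\subseteq U_{k'}\setminus\{x_i\}$, so $\dist(x_i,U_i)>2r$. Both parts of Lemma \ref{lem:mono} now give
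\[
g_{U_i}(x_i)=r+P^rg_{U_i}(x_i)\ge P^rg_{U_{k'}}(x_i).
\]
Sum over $X'$ and use \eqref{eq:average} and Lemma \ref{lem:rootmean} again:
\[
S(l',k')\ge|X'|\,\bar g_{U_{k'}}-O\left(\frac{\delta n}\kappa\right)\ge\frac n\kappa\left(\frac{|X|}{k'}-O(\delta)\right).
\]
Both $|X|/l'$ and $|X|/k'$ equal $\log(k'/l')+O(\eta^2)$, and $\eta^2=\delta$. This proves \eqref{eq:subblock}. \qed

\subsection{From the lemmas to Theorem \ref{thm:main}}
Call a trajectory {\em regular} if $U_u$ is a root set for every central $u$ whose stage is reached. Let $\phi(G)$ be the sum, over all starting vertices, of the $\Pr_G$-probability that the trajectory is not regular. Lemma \ref{lem:root} gives $\E\,\phi(G)\le n^{-3}$. By Markov's inequality and Lemma \ref{lem:structure}(i), w.h.p.\ $G$ satisfies both \eqref{eq:lambda} and $\phi(G)\le n^{-2}$. Fix such a graph, a starting vertex and a value of $s$. Put $l_0=n-s+1$.

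{\bf The conditional means.} Cover $[l_0,n]$ by the intervals $[l,k]$ with $l=2^il_0<n$ and $k=\min\{2l,n\}$. Suppose that the trajectory is regular.

Lemma \ref{lem:sharp} applies to each interval whose two endpoints are central. Since $l$ doubles from one interval to the next, the errors $m(l)^{-c/2}$ have a bounded sum.

There are $O(\log d)$ other intervals. On each of them $\frac n\kappa\log\frac kl\le\frac n\kappa$, and we use Lemma \ref{lem:rough}. Summing over all values of $l$,
\[
\sum_l\min\left\{l,\frac n{\sqrt\kappa}\right\}=O\left(\frac{n\log(2+\kappa)}{\sqrt\kappa}\right)=O\left(\frac n{\kappa^{1/3}}\right).
\]
Thus every regular trajectory has
\begin{equation}\label{eq:Stotal}
\left|S(l_0,n)-\frac n\kappa\log\frac n{l_0}\right|=O\left(\frac{n\log d}\kappa+\frac n{\kappa^{1/3}}\right).
\end{equation}
For an arbitrary trajectory the left side is $O(n\log n)$, by Lemma \ref{lem:rough}. The trajectories that are not regular have probability at most $n^{-2}$. So \eqref{eq:Stotal} also holds in expectation.

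{\bf The fluctuations.} As $k$ decreases, the variables $Y_k-g_{U_k}(x_k)$ are martingale differences. Suppose a hitting time $\tau$ of a Markov chain has mean at most $M$ from every state. By the Markov property,
\[
\E\,\frac{\tau(\tau+1)}2=\sum_{t\ge0}\E(\tau-t)^+\le M\sum_{t\ge0}\Pr(\tau>t)\le M^2.
\]
Apply this to $\tau=Y_k+1$, with $M=O(\log n+n/(\kappa k))$ from Lemma \ref{lem:anyset}. We get
\[
\E_G\left(\sum_{k=l_0}^{n-1}Y_k-S(l_0,n)\right)^2
=O\left(\sum_{k=1}^{n-1}\left(\log n+\frac n{\kappa k}\right)^2\right)
=O\left(n\log^2n+\frac{n^2}{\kappa^2}\right).
\]
Since $\kappa\le n$, the square root of this is within the error allowed in \eqref{eq:main}. Together with \eqref{eq:sumY} and \eqref{eq:Stotal}, this proves Theorem \ref{thm:main}, subject to Lemma \ref{lem:root}. \qed

\section{Concentration: Proof of Lemma \ref{lem:root}}\label{sec:conc}
If no value is central there is nothing to prove, so we may assume $d^{2K}\le n$. Fix a central $u$ and write
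\[
m=m(u),\qquad r=r(u),\qquad j=\lfloor u^{1/4}\rfloor.
\]
We consider two types of marked subgraph, each with at most $2r+1$ vertices:
\begin{enumerate}[(A)]
\item a path of length between $1$ and $2r$, with both ends marked;
\item a path $v_1\cdots v_\ell$ together with an edge $v_\ell v_i$ for some $i\le\ell-2$, with $v_1$ marked.
\end{enumerate}
A {\em defect} is such a subgraph of $G$ whose marked vertices all lie in $U_u$.

Every vertex $x\in U_u$ that is not solitary lies on a defect. If another vertex of $U_u$ is within distance $2r$, there is one of type (A). If the ball of radius $r$ about $x$ does not induce a tree, take a breadth-first tree from $x$ and an edge of the ball that is not in this tree. That edge and the tree paths to its two ends form a defect of type (B).

Let $L_A$ and $L_B$ be the largest sizes of families of vertex-disjoint defects of the two types. Both are taken to be $0$ if stage $u$ is not reached. Write $(L)_j=L(L-1)\cdots(L-j+1)$. We claim that for $L\in\{L_A,L_B\}$,
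\begin{equation}\label{eq:moment}
\E\,(L)_j\le2\left(3u\,m^{1/50}\left(\frac un\right)^{1/4}\right)^j.
\end{equation}

The variable $(L)_j$ is at most the number of ordered $j$-tuples of disjoint defects of the relevant type. Fix a $j$-tuple of disjoint marked subgraphs of the complete graph on $V$, all of that type. Let $H$ be their union and $Z$ the set of marked vertices. The tuple consists of defects exactly when $\cA_u$ occurs.

We apply Lemma \ref{lem:survive} with $\theta=4j/3$ for type (A) and $\theta=j/3$ for type (B). These values are allowed, since $d\ge3$ and the marked vertices have degree $1$ in $H$ for type (A) and at most $2$ for type (B). Also
\[
\theta D\le\tfrac43j^2(2r+1+2d^2)\le\frac u{100},
\]
because $j^2\le\sqrt u$, $r\le\log u$ and $u\ge d^K$.

{\bf Type (A).} A $d$-regular graph has at most $nd^{2r}\le nm^{1/50}$ paths of length between $1$ and $2r$. So the sum of $\Pr(H\subseteq G)$ over all tuples is at most $(nm^{1/50})^j$. As $0.95\,\theta\ge5j/4$,
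\[
\E\,(L_A)_j\le2\left(nm^{1/50}\left(\frac{2u}n\right)^{5/4}\right)^j,
\]
which implies \eqref{eq:moment}.

{\bf Type (B).} There are at most $\ell n^\ell$ marked subgraphs of this type on $\ell$ vertices, and each has $\ell$ edges. By Lemma \ref{lem:structure}(ii), the sum of $\Pr(H\subseteq G)$ over all tuples is at most
\[
\left(\sum_{\ell=3}^{2r+1}\ell(2d)^\ell\right)^j\le d^{6rj}\le m^{3j/50}.
\]
As $0.95\,\theta\ge j/4$, we get $\E\,(L_B)_j\le2\big(m^{3/50}(2u/n)^{1/4}\big)^j$. This implies \eqref{eq:moment}, since $m\le u$.

Now put $L_0=um^{-1/10}$, which is at least $2j$. If $L\ge L_0$ then $(L)_j\ge(L_0/2)^j$. By \eqref{eq:moment} and $3^K\le m\le n/u$,
\[
\Pr(L\ge L_0)\le2\left(6\,m^{0.12}\left(\frac un\right)^{0.25}\right)^j
\le2\left(6\left(\frac un\right)^{0.13}\right)^j\le\left(\frac un\right)^{j/10}.
\]
This is at most $n^{-6}$ for large $n$. Indeed, if $u\le\sqrt n$ it is at most $n^{-j/20}$, and $j\ge120$ when $K$ is large. If $u>\sqrt n$ then $j\ge n^{1/8}-1$ and $u/n\le1/3$. By a union bound, with probability at least $1-n^{-4}$ we have $L_A,L_B<L_0$ for every central $u$.

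Suppose that this happens, and fix a largest disjoint family of each type. Every defect meets a member of the family of its own type. So every vertex of $U_u$ that is not solitary lies within distance $2r$ of one of at most $2(2r+1)L_0$ vertices. A ball of radius $2r$ has at most $2d^{2r}\le2m^{1/50}$ vertices. The number of vertices of $U_u$ that are not solitary is therefore at most
\[
4(2r+1)\,u\,m^{-1/10+1/50}\le u\,m^{-1/20},
\]
using $r\le\log m$ and that $m$ is large. Hence $U_u$ is a root set. \qed

\end{document}
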